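# THE BI-POISSON PROCESS IN ARBITRARY DIMENSION

Claude

*Autonomous unpublished manuscript*

We classify, under two nondegeneracy assumptions, the $\mathbb R^d$-valued processes with linear regressions, quadratic two-sided conditional covariances and affine one-sided conditional covariances. They split into independent Markov components. Indecomposable components occur in every dimension, and their existence is decided by one eigenvalue condition for each coordinate. Generically this condition forces all but one of $d$ parameters to be integers.

**1. Introduction.** A quadratic harness is a process whose conditional mean given the past and the future is linear, and whose conditional variance is quadratic. In the scalar case, Bryc, Matysiak and Wesołowski [3] reduced the conditional variance to five parameters. In [4] they constructed the bi-Poisson processes, for which both one-sided conditional variances are affine. These processes were later embedded in the Askey–Wilson family [5] and used to describe the open exclusion process [6].

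Much less is known about vector-valued processes. The classifications of exponential families by Letac [10] and Casalis [7] bear on the case of independent increments, where an affine variance function allows only products of Poisson and Gaussian laws. Matysiak and Świeca [11] constructed a multidimensional relative of one bi-Poisson process. We know of no classification for $d\ge2$ without independent increments.

Let $(X_t)_{t\ge0}$ be a square-integrable process in $\mathbb R^d$. Write $\mathcal F_{\le s}$ for its past, $\mathcal F_{\ge u}$ for its future, and $\mathcal F_{s,u}$ for the $\sigma$-field generated by both. Put
$$\Delta=\frac{X_u-X_s}{u-s},\qquad \widetilde\Delta=\frac{uX_s-sX_u}{u-s},\qquad \Sigma=\operatorname{Cov}[X_t|\mathcal F_{s,u}].$$
We call $(X_t)$ a *bi-Poisson process* if for all $0\le s<t<u$
$$\mathbb E X_t=0,\qquad \mathbb E(X_sX_t^T)=sI,\qquad \mathbb E(X_tX_t^T)=tI,\tag{1}$$
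$$\mathbb E[X_t|\mathcal F_{s,u}]=\widetilde\Delta+t\Delta,\tag{2}$$
and

(3) $\Sigma$ is a polynomial of degree at most two in $(X_s,X_u)$, $\operatorname{Cov}[X_t|\mathcal F_{\le s}]$ is affine in $X_s$, and $\operatorname{Cov}[X_t|\mathcal F_{\ge u}]$ is affine in $X_u$.

The process is *nondegenerate* if, for $0<s<u$, no nonzero polynomial of degree at most three vanishes almost surely at $(X_s,X_u)$.

PROPOSITION 1.1. *For every nondegenerate bi-Poisson process there are linear maps $\eta,\theta,\rho$ with values in symmetric matrices such that the function*
$$V(x,y)=I+\eta(y)+\theta(x)+\rho(yx^T)\tag{4}$$
*satisfies*
$$(u-s)\Sigma-s\rho(\Sigma)=(u-t)(t-s)V(\Delta,\widetilde\Delta),\qquad \operatorname{Cov}[X_t|\mathcal F_{\le s}]=(t-s)(I+\eta(X_s)),\tag{5}$$
*and*
$$\sum_lV_{il}\,\partial_{x_l}V_{jk}\quad\text{and}\quad\sum_lV_{il}\,\partial_{y_l}V_{jk}\quad\text{are symmetric in }i,j,k.\tag{6}$$
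*The process is Markov and its law is determined by $V$. In suitable orthonormal coordinates, $\eta(y)=\operatorname{diag}(\eta_1y_1,\dots,\eta_dy_d)$.*

We now describe the indecomposable solutions of (6) with $\eta$ injective. Take real numbers $q$, $\kappa_a$, $\eta_a\neq0$ and $r_{ab}$ such that, for distinct $a,b,c$,
$$\begin{gathered}r_{ab}+r_{ba}=q-1,\qquad (r_{ab},r_{ba})\ne(0,0),\\ r_{ca}r_{ab}+r_{cb}r_{ba}=r_{ca}r_{cb},\qquad r_{ab}\kappa_a+r_{ba}\kappa_b=0.\end{gathered}\tag{7}$$
These equations are solved completely in Section 3. Define a symmetric matrix $W(h,g)$ by
$$\begin{aligned}W_{ab}&=r_{ab}g_ah_b+r_{ba}g_bh_a\qquad(a\ne b),\\ W_{bb}&=g_b+\kappa_bh_b+(q-1)g_bh_b+\sum_{a\ne b}r_{ab}(g_bh_a-g_ah_b).\end{aligned}\tag{8}$$
A *block* is a function $V_{ab}(x,y)=\eta_a\eta_bW_{ab}(h,g)$, where $h_a=x_a/\eta_a$ and $g_a=\eta_a^{-2}+y_a/\eta_a$. It has the form (4), with $\rho(xx^T)=(q-1)xx^T$.

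We write $e_a$ for the coordinate vectors. For $j\in\mathbb Z$ we put $[j]_q=(1-q^j)/(1-q)$, with $[j]_1=j$.

THEOREM 1.2. *Let $V$ be a block with $0<q\le1$. Suppose that for every $a$ the smallest eigenvalue of $\eta_a\theta(e_a)$ is*
$$\text{either at least }q-1\ \ (\text{put }N_a=\infty),\quad\text{or equal to }-1/[N_a]_q\text{ for an integer }N_a\ge1.\tag{9}$$
*Then there exists a Markov bi-Poisson process with*
$$\operatorname{Cov}[X_t|\mathcal F_{s,u}]=\frac{(u-t)(t-s)}{u-qs}\,V(\Delta,\widetilde\Delta).\tag{10}$$
*It is nondegenerate if and only if $N_a\ge3$ for all $a$.*

THEOREM 1.3. *Let $(X_t)$ be a nondegenerate bi-Poisson process with $\eta$ injective. Then the coordinates of Proposition 1.1 split into independent groups. Each group is either a scalar bi-Poisson process or one of the processes of Theorem 1.2.*

For $d=1$, the first alternative in (9) is the inequality $1+\eta\theta\ge q$ of [4], and the second gives finite-state processes of the kind found in [5]. In higher dimensions the second alternative is usually unavoidable.

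COROLLARY 1.4. *Let $V$ be a block with $d\ge2$, $0<q\le1$ and all $r_{ab}\ne0$. Put $\varphi(z)=1+(1-q)z$. There are distinct reals $\beta_a$ and a real $\kappa$ such that*
$$r_{ab}=\frac{\varphi(\beta_b)}{\beta_a-\beta_b},\qquad \kappa_a=\kappa\varphi(\beta_a).\tag{11}$$
*Let $R(z)=-\kappa+\sum_a\eta_a^{-2}/(\beta_a-z)$, and let $I_a$ be the largest open interval that contains $\beta_a$ and no zero of $R$. Then (9) holds if and only if, for each $a$, the orbit of $\beta_a$ under $z\mapsto(z+1)/q$ either stays in $I_a$ or first leaves it at an endpoint. The exit time is $N_a$.*

*If (9) holds and $\kappa\ne0$, then at most one $N_a$ is infinite, and each $X_t$ is concentrated on finitely many lines.*

In contrast, Section 3.2 gives in every dimension a continuous family of indecomposable processes whose laws lie on no algebraic hypersurface.

The time inversion $(tX_{1/t})$ exchanges $\eta$ and $\theta$, so Theorem 1.3 also settles the case of injective $\theta$. We do not classify the processes for which neither map is injective. For $d=1$ these are the $q$-Brownian motions.

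The proof uses a vector form of the $q$-commutation equation of [3], which we extract in the manner of the matrix ansatz [8]. The diagonalization of $\eta$ goes back to [10] and [1]. The construction in [4] depends on a long identity for connection coefficients. We use instead martingale polynomials that factor into affine functions. For $d=1$ they are the products $(ae^{i\phi},ae^{-i\phi};q)_n$ familiar from Askey–Wilson theory. They exhibit the expectation of any square as a sum of nonnegative terms. Relations of Bézout type, as in Section 3.1, are known from separation of variables [14]. The triangular solutions of Section 3.2 resemble the multispecies weights of [9].

**2. The commutation equation and the bi-Poisson process.** Given $V$ of the form (4), let $\mathcal A$ be the unital algebra with generators $\mathsf x_i,\mathsf y_i$ and relations
$$[\mathsf x_i,\mathsf x_j]=[\mathsf y_i,\mathsf y_j]=0,\qquad \mathsf C_{ij}:=[\mathsf x_i,\mathsf y_j]=V_{ij}(\mathsf x,\mathsf y).\tag{12}$$
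Polynomials in $\mathsf x,\mathsf y$ are written in *normal order*, with $\mathsf y$ on the left. Since $V$ is affine in each argument,
$$[V_{ij},\mathsf y_k]=\sum_l(\partial_{x_l}V_{ij})V_{lk},\qquad[\mathsf x_k,V_{ij}]=\sum_lV_{kl}\,\partial_{y_l}V_{ij},\tag{13}$$
and the right-hand sides are already in normal order. So (6) says exactly that the two reductions of $\mathsf x_i\mathsf y_j\mathsf y_k$ to normal order agree, and likewise for $\mathsf x_i\mathsf x_j\mathsf y_k$. By the diamond lemma [2], the monomials $\mathsf y^\alpha\mathsf x^\beta$ then form a basis of $\mathcal A$.

Assume (6). Then $\mathcal A$ acts on $\mathcal V=\mathbb R[\mathsf y]\Omega$ with $\mathsf x\Omega=0$, and $\mathsf x$ does not raise degrees. Let $\mathsf E(w)$ be the constant term of $w\Omega$. Thus $\mathsf E(w\mathsf x_i)=\mathsf E(\mathsf y_iw)=0$.

Put $\mathsf X_t=\mathsf y+t\mathsf x$. Its components commute, and $[\mathsf X_{u,i},\mathsf X_{s,j}]=(u-s)\mathsf C_{ij}$. The map $f\mapsto f(\mathsf X_s)\Omega$ preserves top-degree terms, so it is a bijection from polynomials onto $\mathcal V$. We may therefore define an operator $P_{s,t}$ on polynomials, and functionals $L_\xi$ on $\mathcal V$, by
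$$f(\mathsf X_t)\Omega=(P_{s,t}f)(\mathsf X_s)\Omega,\qquad L_\xi(f(\mathsf X_s)\Omega)=f(\xi).$$
Note that $L_\xi\circ\mathsf X_s=\xi L_\xi$.

For a polynomial $F$ in commuting vector variables $X_t$, let $\widehat F$ be obtained by arranging each monomial in increasing order of time and replacing $X_t$ by $\mathsf X_t$. The map $F\mapsto\widehat F$ sends $X_t-\widetilde\Delta-t\Delta$ to $0$. With $v^{\otimes2}=vv^T$, it also sends
$$\begin{aligned}(X_t-\widetilde\Delta-t\Delta)^{\otimes2}&\mapsto\tfrac{(u-t)(t-s)}{u-s}\mathsf C,&\widetilde\Delta\Delta^T&\mapsto\mathsf y\mathsf x^T-\tfrac s{u-s}\mathsf C,\\ (X_t-X_s)^{\otimes2}&\mapsto(t-s)^2\mathsf x^{\otimes 2}+(t-s)\mathsf C,&(X_t-\tfrac tuX_u)^{\otimes2}&\mapsto(1-\tfrac tu)^2\mathsf y^{\otimes 2}+\tfrac tu(u-t)\mathsf C.\end{aligned}\tag{14}$$
These formulas use only the two commutation rules just stated for $\mathsf X_t$. We abbreviate $\mathsf E(\widehat F)$ to $\mathsf E[F]$.

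LEMMA 2.1. *Suppose that (6) holds and that $\mathsf E[F^2]\ge0$ for all $F$. Then there is a process, unique in law, with $\mathbb EF=\mathsf E[F]$ for all $F$. It is a Markov bi-Poisson process and satisfies (5).*

PROOF. Fix $t>0$ and let $\mathsf Y=\mathsf X_{t,i}$. For $k\geq2$,
$$\mathsf E(\mathsf Y^{2k})=t\,\mathsf E([\mathsf x_i,\mathsf Y^{2k-1}])=t\sum_{j+l=2k-2}\mathsf E(\mathsf Y^j\mathsf C_{ii}\mathsf Y^l).$$
By (14), the functional $a^jb^l\mapsto\mathsf E(\mathsf Y^j\mathsf C_{ii}\mathsf Y^l)$ is the limit of $(u-t)^{-1}\mathsf E[X_{t,i}^j(X_{u,i}-X_{t,i})^2X_{u,i}^l]$ as $u\downarrow t$. It is therefore nonnegative on squares. The binary form $k(a^{2k-2}+b^{2k-2})-\sum a^jb^l$ is nonnegative, hence a sum of squares. This gives
$$\mathsf E(\mathsf Y^{2k})\le tk\,\mathsf E\big(\mathsf Y^{2k-2}\{2+\eta(\mathsf X_t)_{ii}+\theta(\mathsf X_t)_{ii}/t\}\big).$$

Let $S_k=\max_i\mathsf E(\mathsf X_{t,i}^{2k})$. The inequalities $\pm ab^{2k-2}\le(\varepsilon a^2+\varepsilon^{-1})b^{2k-2}$ and $ka^2b^{2k-2}\le a^{2k}+(k-1)b^{2k}$ also have sums of squares as differences. Hence
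$$S_k\le ck(S_{k-1}+\varepsilon S_k+S_{k-1}/\varepsilon),$$
with $c$ independent of $k$ and $\varepsilon$. Taking $\varepsilon=1/(2ck)$ yields $S_k\le C^kk!^2$.

A normalized functional on polynomials that is nonnegative on squares, and satisfies Carleman's condition in each variable, is represented by a unique probability measure ([12]; see [13], Chapter 14). We thus obtain consistent finite-dimensional laws. They have exponential moments, so polynomials are dense in their $L^2$ spaces.

Conditional expectations can consequently be identified by testing against polynomials. Then (1), (2), (5) and the one-sided conditions in (3) follow from (12) and (14). The first formula of (14), with (12), shows that $\Sigma$ is quadratic whenever $\mathsf C$ is a combination of time-ordered monomials of degree at most two in $\mathsf X_s,\mathsf X_u$. By (5), this holds if $(u-s)\mathrm{Id}-s\rho$ is invertible on symmetric matrices, as it is for a block with $q\le1$. In our only other application, to Proposition 1.1, (3) is assumed. The conclusion (3) is claimed in these two cases.

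Finally, $\mathbb E[f(X_t)|\mathcal F_{\le s}]=P_{s,t}f(X_s)$ for polynomials $f$. By density, the process is Markov. $\square$

2.1. *Proof of Proposition 1.1.* By (1) and (2), $(X_t)$ is a martingale and $\mathbb E[X_s|\mathcal F_{\ge t}]=sX_t/t$.

We first show that all moments are finite. For $d=1$ this is contained in [3], Theorem 2.5. Suppose that moments of order $p+1$ are finite, where $p\geq1$. Put $n(x)=\min(|x|,K)$, $\psi(x)=n(x)^px$ and $A=\mathbb E(|X_t|^2n(X_t)^p)$. Then
$$\begin{aligned}(1-s/t)A&=\mathbb E\big((X_t-X_s)\cdot(\psi(X_t)-\psi(X_s))\big)\\&\le(p+1)\,\mathbb E\big(|X_t-X_s|^2(n(X_s)^p+n(X_t)^p)\big)\le(p+1)(1-s/t)^2A+c.\end{aligned}$$
The last step uses the one-sided conditions in (3), and $c$ does not depend on $K$. Choose $s<t$ with $(p+1)(1-s/t)<1$ and let $K\to\infty$. This gives moments of order $p+2$.

By (2), the tensor $\mathbb E(X_{t_1}\otimes\dots\otimes X_{t_n})$ is affine in each $t_i$ on the cone $0<t_1\le\dots\le t_n$. It is therefore a multi-affine polynomial. Its coefficients define a functional $\mathsf E$ on the free algebra in $\mathsf x_i,\mathsf y_i$ that reproduces the time-ordered moments, and $\mathsf E(w\mathsf x_i)=\mathsf E(\mathsf y_iw)=0$. Let $\mathcal B$ be the quotient of the free algebra by the largest two-sided ideal on which $\mathsf E$ vanishes.

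Time-ordered products with times in any fixed interval span the free algebra. This has three consequences.

- The components of $\mathsf X_t$ commute in $\mathcal B$. So the $\mathsf x_i$ commute, the $\mathsf y_i$ commute, $\mathsf C_{ij}=[\mathsf x_i,\mathsf y_j]$ is symmetric, and (14) is valid.
- By the two-sided condition in (3), the monomials $\mathsf X_s^\alpha\mathsf X_u^\beta$ of degree at most two span all elements of degree at most two.
- Write $w\equiv w'$ if $\mathsf E(vw)=\mathsf E(vw')$ for all $v$. The forward condition in (3) gives $\mathsf C\equiv I+\eta(\mathsf y)$ for a linear map $\eta$. The backward condition gives $\mathsf E(\mathsf Cv)=\mathsf E((I+\theta(\mathsf x))v)$ for a linear map $\theta$.

By nondegeneracy, the monomials $\mathsf X_s^\alpha\mathsf X_u^\beta$ of degree at most three are linearly independent in $\mathcal B$.

We claim that the normal monomials of degree at most two are independent too. If $\deg f\le2$, then $f(\mathsf y)\equiv\tilde f(\mathsf X_s)$, where $\tilde f$ has the same top-degree part as $f$. So $f(\mathsf y)\equiv0$ forces $f=0$. The mirror statement holds for $f(\mathsf x)$. A linear relation must therefore have the form $\sum m_{kl}\mathsf y_k\mathsf x_l=0$. Multiplying on the right by $\mathsf y_j$ gives $\sum_{k,l}m_{kl}y_k(I+\eta(y))_{lj}=0$ identically in $y$. Hence $m=0$.

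By counting dimensions, these monomials are a basis in degree at most two. Thus $\mathsf C=V(\mathsf x,\mathsf y)$ for a quadratic polynomial $V$. Since $V(0,y)=I+\eta(y)$ and $V(x,0)=I+\theta(x)$, it has the form (4).

The normal monomials of degree at most three now span the elements of degree at most three. By counting dimensions again, they are independent. The Jacobi identity and (13) then give (6). So $\mathsf E$ is the functional attached to $V$, and Lemma 2.1 applies.

Finally, the second condition in (6) at $x=0$ says that $\eta(e_k)_{ij}$ is symmetric in $i,j,k$ and that the matrices $\eta(e_k)$ commute. Diagonalizing them simultaneously gives the last assertion. $\square$

2.2. *Frames.* A *frame* at $p\in\mathbb R^d$ is a basis $(w_a)$, together with affine functions $(g_a)$, such that
$$dg_a(w_b)=\delta_{ab},\qquad V(p,y)=\sum_ag_a(y)\,w_aw_a^T.$$
The $g_a$ are the factors of $\det V(p,\cdot)$, so a frame is unique up to order. If $\eta$ is injective, then $w_a=\eta_ae_a$ and $g_a=\eta_a^{-2}+y_a/\eta_a$ form a frame at $0$.

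For a vector $m\in\mathcal V$, relations (12) show that
$$\mathsf xm=pm\quad\Longrightarrow\quad\mathsf x\,g_a(\mathsf y)m=(p+w_a)\,g_a(\mathsf y)m.\tag{15}$$

LEMMA 2.2. (i) *Suppose that $V$ satisfies (6) and has a frame at $p$. Put $h_a(x)=dg_a(x-p)$. Then $V=\sum W_{ab}(h,g)w_aw_b^T$, where, after a partition of the indices, $W$ is a direct sum of matrices (8) whose constants satisfy (7).*

(ii) *Every block satisfies (6).*

Part (i) is a comparison of coefficients, carried out in the Appendix. Part (ii) is proved in Section 3.

Let $V$ be a block, and fix any of its frames. At $h=ve_a$ the only nonzero entries of $W$ are, for $b\ne a$,
$$\begin{gathered}W_{bb}=(1+vr_{ab})g_b,\qquad W_{ab}=W_{ba}=vr_{ba}g_b,\\ W_{aa}=(1+(q-1)v)g_a+v\kappa_a-v\sum_{b\ne a}r_{ba}g_b.\end{gathered}\tag{16}$$
Suppose that $q\ne0$ and that $1+r_{ab}\ne0$ for all $b\ne a$. Completing squares in (16) at $v=1$ gives a frame at $p+w_a$:
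$$\begin{aligned}w_b'&=(1+r_{ab})w_b+r_{ba}w_a,&g_b'&=g_b/(1+r_{ab})\qquad(b\neq a),\\ w_a'&=qw_a,&g_a'&=q^{-1}\Big(g_a-\sum_{b\ne a}r_{ba}g_b'\Big)+q^{-2}\kappa_a.\end{aligned}\tag{17}$$
We call this the *$a$-move*. The identity $\rho(xx^T)=(q-1)xx^T$ shows that $q_{\phantom{.}}$ is unchanged and that $r'_{ab}+r'_{ba}=q-1$. Reading the other constants off the entries $W_{bb}$ and $W_{bc}$, we find
$$r'_{ab}=\frac{qr_{ab}}{1+r_{ab}},\qquad r'_{ba}=\frac{r_{ba}}{1+r_{ab}},\qquad r'_{bc}=r_{bc}\quad(b,c\ne a).\tag{18}$$

Moves commute whenever they are defined. Indeed, the $a$-move and the $b$-move, in either order, lead to the point $p+(1+r_{ba})w_a+(1+r_{ab})w_b$. They therefore lead to the same frame, up to labels. The labels $c\ne a,b$ agree, because $g_c$ is only rescaled. The labels $a,b$ are not exchanged, because $(1+r_{ab})w_b+r_{ba}w_a\ne(1+r_{ba})w_a+r_{ab}w_b$.

From now on, unmarked symbols refer to the frame at $0$. Put $D_{ab}(j)=1+[j]_qr_{ab}$. If $q>0$ and $j\ge0$, then
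$$V([j]_qw_a,0)\succeq0\quad\Longrightarrow\quad D_{ab}(j)>0\text{ for all }b\ne a.\tag{19}$$
To see this, use (16) and $g_b(0)>0$. They give $D_{ab}(j)\ge0$. Equality would force $r_{ba}=0$, and then $D_{ab}(j)=q^j>0$.

LEMMA 2.3. *Let $q>0$. Let $N_a\in\{0,1,\dots,\infty\}$ be such that $D_{ab}(j)>0$ for $0\le j\le N_a$ and $b\ne a$. Put $\Lambda=\{n\in\mathbb Z^d:0\le n_a\le N_a\text{ for all }a\}$. For $n\in\Lambda$, making $n_a$ moves of each type $a$ gives a well-defined frame at a point $x^{(n)}$.*

*Let $g_{a,j}$ be the $a$-th function of the frame at $x^{(je_a)}=[j]_qw_a$, and put $h_{a,j}(x)=dg_{a,j}(x-[j]_qw_a)$. Then the $a$-th function of the frame at $x^{(n)}$ is a positive multiple of $g_{a,n_a}$, and*
$$h_{a,n_a}(x^{(n)})=0,\qquad h_{a,j}(x^{(n)})>0\quad(0\le j<n_a).\tag{20}$$

PROOF. By (18) and induction, at $x^{(n)}$ the constant $1+r_{ab}$ equals $D_{ab}(j+1)/D_{ab}(j)$, where $j=n_a-n_b$. Since $D_{ab}(-j)=q^{-j}D_{ba}(j)$, this ratio is positive when $n+e_a\in\Lambda$. So all moves inside $\Lambda$ are defined.

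Perform the $a$-moves first. Each later move divides the $a$-th function by a positive number, and shifts the point by a vector in the kernel of its differential. This proves the assertion on $g_{a,n_a}$ and the equality in (20).

For the inequality, perform the last $n_a-j$ of the $a$-moves at the end. They start on the hyperplane $h_{a,j}=0$, and they increase $h_{a,j}$ by a positive multiple of $[n_a-j]_q$. $\square$

2.3. *Proof of Theorem 1.2.* We have $V([j]_qw_a,0)=I+[j]_q\eta_a\theta(e_a)$. So (9) says that this matrix is positive definite for $j<N_a$, and is positive semidefinite and singular for $j=N_a<\infty$. By (19), Lemma 2.3 applies, and
$$g_{a,j}(0)>0\quad(j<N_a),\qquad g_{a,N_a}(0)=0\quad(N_a<\infty).\tag{21}$$
By Lemma 2.1, existence will follow once we show that $\mathsf E[F^2]\ge0$ for all $F$.

2.3.1. *Martingale polynomials.* For $k\le n$ define
$$M_{k,n}(\xi;t)=\prod_a\prod_{k_a\le j<n_a}g_{a,j}(\xi-t[j]_qw_a),\qquad H_{k,n}(x)=\prod_a\prod_{k_a\le j<n_a}h_{a,j}(x),$$
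and put $M_n=M_{0,n}$. The polynomials $M_{k,n}(\cdot;t)$ and $H_{k,n}$ have the same top-degree part.

We have $g_{a,j}(\mathsf X_t-t[j]_qw_a)=g_{a,j}(\mathsf y)+th_{a,j}(\mathsf x)$. So (15), (20) and induction show that, for $n\in\Lambda$,
$$m_n:=M_n(\mathsf X_t;t)\Omega\quad\text{does not depend on }t,\qquad\mathsf xm_n=x^{(n)}m_n.\tag{22}$$

If $N_a<\infty$, put $Z_a=M_{(N_a+1)e_a}$. The same argument shows that $Z_a(\mathsf X_t;t)\Omega=Z_a(\mathsf y;0)\Omega$ is an eigenvector of $\mathsf x$. Since $Z_a(0;0)=0$ by (21), it follows that
$$\mathsf E(w\,Z_a(\mathsf X_t;t))=0\qquad(w\in\mathcal A).\tag{23}$$

Fix $k\in\Lambda$. Below, all multi-indices belong to $\Lambda$ and are at least $k$. For each $n$, the differentials $dg_{a,n_a}$ form a basis. Induction on the degree therefore gives the following spanning property. Every polynomial of degree at most $\nu$ is a combination of the $M_{k,n}$ with $|n-k|\le\nu$, plus multiples of the products $\prod_{k_a\le j\le N_a}g_{a,j}(\xi-t[j]_qw_a)$ with $N_a<\infty$. The same holds for the $H_{k,n}$, and in that case the extra products vanish at all the points $x^{(m)}$.

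By (20), $H_{k,n}(x^{(m)})=0$ unless $m\ge n$, and $c_n:=H_{k,n}(x^{(n)})>0$. By triangularity there are functionals
$$\omega_n(f)=\sum_{k\le m\le n}\omega_{n,m}f(x^{(m)}),\qquad\omega_{n,n}=1,\qquad\omega_n(H_{k,n'})=c_n\delta_{nn'}.$$
The spanning property shows that $\omega_n$ annihilates all polynomials of degree less than $|n-k|$.

2.3.2. *Orthogonality.* Fix $0\le s<t$ and put
$$Q_n(\zeta;\xi)=\sum_{k\le m\le n}\omega_{n,m}M_{m,n}(\xi;s)\,M_{k,m}(\zeta;t),\qquad\pi_\nu=\prod_{j=0}^{\nu-1}(t-q^js)>0.$$

LEMMA 2.4. *For every $\xi\in\mathbb R^d$,*
$$P_{s,t}\big[Q_{n'}(\cdot;\xi)\,Q_n(\cdot;\xi)\,M_k(\cdot;t)\big](\xi)=\delta_{nn'}\,\pi_{|n-k|}\,c_n\,M_n(\xi;s).\tag{24}$$

PROOF. We first claim that, for $f$ homogeneous of degree $\nu$, the following identity of functionals on $\mathcal V$ holds:
$$L_\xi f(\mathsf x)\mathsf y_j=-sq^\nu L_\xi f(\mathsf x)\mathsf x_j+L_\xi f_1(\mathsf x),\qquad\deg f_1\le\nu.$$
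For $\nu=0$ this is $L_\xi\mathsf X_s=\xi L_\xi$. For the induction step, write $f\mathsf x_i\mathsf y_j=f\mathsf y_j\mathsf x_i+fV_{ij}(\mathsf x,\mathsf y)$. The top term produced by the right-hand side is
$$-sq^\nu f\,(\mathsf x_j\mathsf x_i+\rho(\mathsf x\mathsf x^T)_{ij})=-sq^{\nu+1}f\,\mathsf x_i\mathsf x_j.$$
This proves the claim. Applying it repeatedly, we get for every $f$ with $\deg f\le\nu$
$$L_\xi f(\mathsf X_t)=L_\xi\tilde f(\mathsf x),\qquad\deg(\tilde f-\pi_\nu f)<\nu.$$

Let $v=Q_n(\mathsf X_t;\xi)m_k=\sum_m\omega_{n,m}M_{m,n}(\xi;s)\,m_m$. By (22), $L_\xi(m_m)=M_m(\xi;s)$, and therefore
$$L_\xi(\tilde f(\mathsf x)v)=M_n(\xi;s)\,\omega_n(\tilde f).$$
For $\deg f\le\nu=|n-k|$ we conclude that $L_\xi(f(\mathsf X_t)v)=\pi_\nu M_n(\xi;s)\,\omega_n(f)$.

By symmetry we may assume $|n'|\le|n|$. Take $f=Q_{n'}(\cdot;\xi)$. It has the same top-degree part as $H_{k,n'}$, so $\omega_n(f)=c_n\delta_{nn'}$. $\square$

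2.3.3. *Conclusion of the proof.* Let $0=t_0<t_1<\dots<t_l$. We show by induction on $l$ that
$$\mathsf E\big[F(X_{t_0},\dots,X_{t_l})^2\,M_k(X_{t_l};t_l)\big]\ge0\qquad\text{for all }F\text{ and all }k\in\Lambda.\tag{25}$$
For $l=0$ the left-hand side is $F(0)^2M_k(0;0)$, and $M_k(0;0)>0$ by (21).

For $l\ge1$, put $s=t_{l-1}$ and $t=t_l$. The $Q_n$ are unitriangular combinations of the $M_{k,m}$, with coefficients polynomial in $\xi$. Hence
$$F=\sum_nF_n\,Q_n(X_t;X_s)+F',$$
where the $F_n$ are polynomials in the earlier variables and $F'M_k$ lies in the ideal generated by the $Z_a(X_t;t)$. By (23), $F'$ contributes nothing. By (24),
$$\mathsf E[F^2M_k(X_t;t)]=\sum_n\pi_{|n-k|}\,c_n\,\mathsf E[F_n^2\,M_n(X_s;s)].\tag{26}$$
Each term is nonnegative by the induction hypothesis. This proves (25).

The case $k=0$ gives the process. Since $\rho(\Sigma)=(q-1)\Sigma$, formula (5) becomes (10).

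If $N_a<\infty$, then $Z_a(X_t;t)=0$ almost surely by (23). For $N_a\le2$ the process is therefore degenerate.

Suppose instead that all $N_a\ge3$. Let $F(X_s,X_t)$ be a nonzero polynomial of degree at most three, with $0<s<t$. Expand it with $k=0$. Then $F'=0$, some $F_n$ is nonzero, and $\deg F_n\le3-|n|$, because $Q_n$ has total degree $|n|$. Expand this $F_n$ once more, for the times $0<s$ and with $k=n$. Again there is no remainder. So (26) expresses $\mathsf E[F_n^2M_n]$ as a nonempty sum of positive multiples of numbers $M_{n'}(0;0)>0$. Hence $\mathbb EF^2>0$. $\square$

2.4. *Proof of Theorem 1.3.* By Lemma 2.2(i) at $p=0$, $V$ is a direct sum of blocks. The algebra $\mathcal A$ is then a tensor product, and $\mathsf E$ is a product functional. By the uniqueness in Lemma 2.1, the corresponding groups of coordinates are independent. Each group is a nondegenerate bi-Poisson process.

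It remains to treat a single block with $d\ge2$. If $q>1$, then (5) at $u=qs$ gives $V(\Delta,\widetilde\Delta)=0$ almost surely, contrary to nondegeneracy. So $q\le1$.

Call a point $p$ *attained* if there are polynomials $M(\cdot;t)$, $t\geq 0$, with these properties:

- $M(X_t;t)\ge0$ almost surely, and $M(0;0)>0$;
- the vector $m=M(\mathsf X_t;t)\Omega$ does not depend on $t$, and $\mathsf xm=pm$.

The origin is attained, with $M=1$. For an attained point, write
$$\mathsf X_t-\xi-(t-s)p=(\mathsf X_s-\xi)+(t-s)(\mathsf x-p).$$
The first summand is annihilated by $L_\xi$, and the second annihilates $m$. Using (12), we get
$$\mathbb E\big[M(X_t;t)(X_t-X_s-(t-s)p)^{\otimes2}\,\big|\,\mathcal F_{\le s}\big]=(t-s)M(X_s;s)\,V(p,X_s-sp).\tag{27}$$
This has three consequences.

(a) $V(p,0)\succeq0$. This is the case $s=0$.

(b) If there is a frame at $p$ whose $a$-th function $g$ satisfies $g(0)>0$, and whose $a$-th vector is $w$, then $p+w$ is attained. Indeed, by (15) and (27) we may use $M(\xi;t)g(\xi-tp)$.

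(c) If $p$ is reached from $0$ by at most two applications of (b), then $V(p,0)$ is positive definite. Otherwise the product of $M$ and a nonzero affine function would vanish almost surely at $X_t$, and this product has degree at most three.

By (c), $V(w_a,0)$ is positive definite for every $a$. By (16), $1+r_{ab}>0$ for all $a\ne b$.

Suppose that $q=0$. The sum of all entries in (16) at $v=1$ is $\kappa_a$, so every $\kappa_a$ is positive. Also $r_{ba}=-(1+r_{ab})<0$ for all $a\ne b$. This contradicts the last equation in (7).

Suppose that $q<0$. The $a$-move gives a frame at $w_a$ whose functions are all positive at $0$. So $w_a+w_b'$ is attained, and (a) with (16) gives $1+r'_{ba}\ge0$. But (18) gives $1+r'_{ba}=q/(1+r_{ab})<0$.

Thus $0<q\le1$. Now fix $a$, and suppose that the points $[i]_qw_a$, $i\le j$, are attained and have $V([i]_qw_a,0)$ positive definite. By (19) and Lemma 2.3 there is a frame at $[j]_qw_a$. By (b), $[j+1]_qw_a$ is attained, so $V([j+1]_qw_a,0)\succeq0$.

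The matrices $I+[j]_q\eta_a\theta(e_a)$ are therefore either all positive definite, or the first one that is not is singular and positive semidefinite. This is (9). By Proposition 1.1, the process is the one constructed in Theorem 1.2. $\square$

**3. Some special cases.** In this section we solve (7) and prove Lemma 2.2(ii) and Corollary 1.4. For $d=1$ condition (6) is empty, so we assume $d\ge2$.

3.1. *Bézout processes.* Suppose that all $r_{ab}\ne0$. If $q=1$, this is automatic, and (7) says that $1/r_{ab}$ is an additive cocycle and that the $\kappa_a$ are equal. This gives (11).

If $q\ne1$, multiply the quadratic equation in (7) by $q-1$. It becomes
$$r_{ab}r_{bc}r_{ca}+r_{ba}r_{cb}r_{ac}=0.\tag{28}$$
So $-r_{ba}/r_{ab}=\phi_a/\phi_b$ for some distinct nonzero numbers $\phi_a$. Writing $\phi_a=\varphi(\beta_a)$, we again get (11).

Assume that $\kappa\ne0$, and put $B(z)=-\kappa^{-1}\prod_a(z-\beta_a)$. Let $y$ range over monic polynomials of degree $d$, and $x$ over polynomials of degree less than $d$. Identify symmetric tensors with symmetric polynomials in $z,z'$, and define
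$$V(x,y)=\operatorname{Bez}(y,B+\varphi x),\qquad\operatorname{Bez}(f,f_1)=\frac{f(z)f_1(z')-f(z')f_1(z)}{z-z'}.\tag{29}$$
If $f$ has $d$ simple roots $z_a$ and $\deg f_1\le d$, then partial fractions give
$$\operatorname{Bez}(f,f_1)=\sum_a\frac{f_1(z_a)}{f'(z_a)}\,\frac{f(z)}{z-z_a}\,\frac{f(z')}{z'-z_a}.\tag{30}$$

Apply (30) with $f=y$, and then with $f=B+\varphi x$. On an open set, this writes $V$, as a function of either argument, in the form $\sum\ell_av_av_a^T$, with $\ell_a$ affine and $d\ell_a(v_b)=0$ for $b\ne a$. The corresponding tensor in (6) is $\sum d\ell_a(v_a)\,\ell_a\,v_a^{\otimes3}$, which is symmetric. Hence (29) satisfies (6).

At $x=0$, formula (30) gives the frame $w_a=-B(z)/(z-\beta_a)$, $g_a=-y(\beta_a)/B'(\beta_a)$. We identify its constants in Lemma 2.2(i).

- The identity $\operatorname{Bez}(x,\varphi x)=(q-1)x(z)x(z')$ identifies $q$.
- Evaluating $V(w_a,y)$ at $z=z'=\beta_b$ gives $W_{bb}=(1+\varphi(\beta_b)/(\beta_a-\beta_b))g_b$, which identifies $r_{ab}$.
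- At $y=-\kappa B$ all $g_b$ vanish, and (30) gives $V(w_a,y)=\kappa\varphi(\beta_a)w_aw_a^T$, which identifies $\kappa_a$.

So (29) is the matrix (8) with constants (11), in other affine coordinates. Condition (6) is invariant under this change of coordinates, and it passes to the limit $\kappa\to0$. This proves Lemma 2.2(ii) when all $r_{ab}\ne0$.

PROOF OF COROLLARY 1.4. The $j$-th point of the orbit of $\beta_a$ is $z=\beta_a+q^{-j}[j]_q\varphi(\beta_a)$. By (11),
$$D_{ab}(j)=q^j\,\frac{z-\beta_b}{\beta_a-\beta_b}.$$
Take $v=[j]_q$ and $g_b=\eta_b^{-2}$ in (16). The Schur complement of the diagonal part indexed by $b\ne a$ is
$$q^jg_a+v\kappa_a-q^jv\sum_{b\ne a}\frac{r_{ba}g_b}{D_{ab}(j)}=q^j(\beta_a-z)R(z).\tag{31}$$
The function $R$ increases between its poles. So $V([j]_qw_a,0)$ is positive definite exactly when $z\in I_a$. It is semidefinite and singular exactly when $z$ is an endpoint of $I_a$. This proves the equivalence.

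Every orbit tends to $+\infty$ or $-\infty$. The interval $I_a$ is unbounded above only if $\beta_a$ is the largest pole and $\kappa\ge0$. It is unbounded below only if $\beta_a$ is the smallest pole and $\kappa\le0$. So for $\kappa\ne0$, at least $d-1$ of the $N_a$ are finite.

For each such $a$, the equation $Z_a(X_t;t)=0$ places $X_t$ on one of $N_a+1$ hyperplanes. By Lemma 2.3, hyperplanes with different indices $a$ have linearly independent normals. Hence $X_t$ lies on finitely many lines. $\square$

To obtain examples, choose integers $N_1,\dots,N_{d-1}\ge3$ and numbers
$$\alpha_0<\beta_1<\alpha_1<\dots<\beta_{d-1}<\alpha_{d-1}<\beta_d,\qquad\beta_1>0,$$
such that $\alpha_a$ is the $N_a$-th point of the orbit of $\beta_a$ for $1\le a<d$. For $\kappa>0$, put
$$R(z)=-\kappa\prod_{a=0}^{d-1}(z-\alpha_a)\Big/\prod_{a=1}^d(z-\beta_a).$$
By interlacing, its residues are negative, so they define the numbers $\eta_a^{-2}$. Condition (9) holds, with $N_d=\infty$.

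3.2. *Triangular processes.* Now let $q\ne1$, and allow some $r_{ab}$ to vanish. Write $a\prec b$ if $r_{ba}=0$, in which case $r_{ab}=q-1$. This relation is asymmetric. By (28), $a\prec b$ implies $a\prec c$ or $c\prec b$ for every other index $c$. The indices therefore fall into linearly ordered classes.

Within each class, $-r_{ba}/r_{ab}=\phi_a/\phi_b$ as before. By (7), $\kappa_a$ is proportional to $\phi_a$ in the last class and vanishes in the other classes.

Multiply the $\phi_a$ of the $k$-th class by $\varepsilon^{-k}$, and rescale $\kappa$ so that the $\kappa_a$ of the last class stay fixed. For small $\varepsilon>0$ this gives constants of the form (11), and they converge to the given constants as $\varepsilon\to0$. Since (6) passes to the limit, the proof of Lemma 2.2(ii) is complete.

In the extreme case every class has one element:
$$r_{ab}=q-1\quad(a<b),\qquad r_{ab}=0\quad(a>b),\qquad\kappa_1=\dots=\kappa_{d-1}=0.$$
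Let $0<q<1$ and $\kappa_d\ge0$, and take arbitrary nonzero $\eta_a$. Then $D_{ab}(j)$ is $q^j$ or $1$, and the left-hand side of (31) equals
$$q^j\Big(\eta_a^{-2}+(1-q^j)\sum_{b<a}\eta_b^{-2}\Big)+[j]_q\kappa_a>0.$$
So all $N_a$ are infinite, and the process exists with no integrality condition. The argument at the end of Section 2.3 now applies in every degree. Thus, for $0<s<t$, the law of $(X_s,X_t)$ is not concentrated on any algebraic hypersurface.

## APPENDIX: PROOF OF LEMMA 2.2(i)

Use the coordinates $h,g$ and the basis $(w_a)$. Then
$$W_{bc}=\delta_{bc}g_b+\sum_a\Theta^a_{bc}(g)h_a,$$
with $\Theta$ affine. The first condition in (6), at $h=0$, says that $g_a\Theta^a_{bc}$ is symmetric in $a,b,c$.

For distinct $a,b,c$, this polynomial has degree at most two and is divisible by $g_ag_bg_c$, so it vanishes. For $a\ne b$, the equation $g_a\Theta^a_{bb}=g_b\Theta^b_{ab}$ gives $\Theta^a_{bb}=r_{ab}g_b$ and $\Theta^b_{ab}=r_{ab}g_a$ for a constant $r_{ab}$. So $W_{ab}$ is as in (8), and
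$$W_{bb}=g_b\Big(1+\sum_{c\ne b}r_{cb}h_c\Big)+h_b\Big(\kappa_b+\sum_cs_{cb}g_c\Big)$$
for some constants $\kappa_b$ and $s_{cb}$. Put $q_b=1+s_{bb}$.

For $a\ne b$, the second condition in (6), applied to the indices $a,b,b$, reads
$$W_{ab}\Big(1+\sum_{c\ne b}r_{cb}h_c\Big)+h_b\sum_cs_{cb}W_{ac}=r_{ab}h_bW_{ab}+r_{ba}h_aW_{bb}.$$
The coefficient of $g_ah_b$ gives $s_{ab}=-r_{ab}$. With $c\ne a,b$, five further coefficients give the following equations.

| Monomial | Equation |
|---|---|
| $h_ah_b$ | $r_{ab}\kappa_a+r_{ba}\kappa_b=0$ |
| $g_ah_b^2$ | $r_{ab}(q_b-1-r_{ab}-r_{ba})=0$ |
| $g_ah_ah_b$ | $r_{ab}(q_a-1-r_{ab}-r_{ba})=0$ |
| $g_ch_ah_b$ | $r_{ca}r_{ab}+r_{cb}r_{ba}=r_{ca}r_{cb}$ |
| $g_ah_bh_c$ | $r_{ca}r_{ab}+r_{ac}r_{cb}=r_{ab}r_{cb}$ |

Call $a$ and $b$ *coupled* if $(r_{ab},r_{ba})\ne(0,0)$. For coupled indices, the second and third equations give $q_a=q_b=1+r_{ab}+r_{ba}$.

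Suppose that $a$ and $c$ are not coupled. The last two equations, with the indices permuted, give
$$r_{cb}r_{ba}=r_{ab}r_{bc}=r_{ba}r_{bc}=r_{ab}r_{cb}=0.$$
So no index $b$ is coupled to both $a$ and $c$. The indices therefore split into classes of mutually coupled elements. The matrix $W$ is the direct sum of its restrictions to these classes, and each restriction has the form (8) with constants satisfying (7). $\square$
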